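\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof that Guess \& Check Codes Correct Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Guess \& Check (GC) codes of Kas Hanna and El Rouayheb, which use $c$ MDS parities to protect a random $k$-bit message against a constant number $\delta$ of deletions. Their main theorem bounds the probability of decoding failure by $\mathcal{O}(k^{2\delta-c}/\log^{\delta}k)$. We give a short, self-contained proof that treats all $\delta$ at once. It rests on one observation: deleting bits from a random string and inserting fair coins elsewhere changes the string by uniform noise on $\delta$ intervals. The proof applies to every MDS code and every fixed set of deletion positions. It also yields the stronger bound $\mathcal{O}(k^{2\delta-c-1}\log^{\delta}k)$, which is tight in this generality up to the logarithmic factor when $c\geq 2\delta-1$.
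\end{abstract}

\section{Introduction}
A deletion removes a bit from a string and leaves no mark in its place. For instance, a receiver that sees $011$ after one deletion cannot tell $0101$ from $0011$. Since every later bit moves, one deletion can look like a large number of substitutions, and the Hamming distance of a code does not by itself protect against it.

Levenshtein \cite{L66} proved that the Varshamov-Tenengolts codes \cite{VT65} correct one deletion, and that the optimal redundancy for $\delta$ deletions at length $n$ has order $\delta\log n$. Efficient zero-error codes with logarithmic redundancy are now known for every constant $\delta$ \cite{BGZ,SGB}. Con and Li \cite{CL} lower the redundancy further when the encoder is randomized and the deletions do not depend on its randomness.

Kas Hanna and El Rouayheb \cite{GC} took a different route for random messages. Their Guess \& Check (GC) codes append ordinary MDS parities, and the decoder tries every placement of the deletions among the blocks. Their analysis conditions on some of the parities and bounds the probability mass function of the string decoded under each guess, by counting the messages that can produce it. The argument for $\delta=1$ is outlined in \cite{GC}. The counting claim and the extension to general $\delta$ are given in \cite{GCJ}. The method is reused in \cite{Loc} and the bound is applied in \cite{List}. We know of no other proof.

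{\em Contributions:} (i)~We prove the main theorem of \cite{GC}, for the same code and decoder, by studying the \emph{difference} between the message and a competing string. This difference is exactly uniform on a known set of positions. We therefore need no conditioning on parities, no counting of preimages, and no separate treatment of $\delta=1$. We also avoid a step of \cite{GC} that does not hold as written (Remark~\ref{rem:gap}). (ii)~The same proof improves the failure bound by a factor of $k/\log^{2\delta}k$. (iii)~We show that the new exponent of $k$ is the best possible.

The construction and the operation counts below come from \cite{GC,GCJ}. We also use two standard ideas. One is a union bound over the supersequences of the received string, as in hashing arguments for deletions (e.g., \cite{CL}). The other is that each comparison between misaligned bits of a random string involves a fresh bit (e.g., \cite{CDLSS}). A related uniformity argument appears in the analysis of false read alignments in \cite{GCa}. The proof invokes no result from these papers.

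\section{Notation}
\label{sec:not}
The integers $c>\delta\geq 1$ are constants, and logarithms are binary. As in \cite{GC}, the message length is $k=2^{\ell}$, and $m=\lceil k/\ell\rceil$ satisfies $m+c<k$. The positions $1,\ldots,k$ are split into $m$ consecutive \emph{blocks} of length $\ell$, except that the last may be shorter. A string $\mathbf{u}\in\{0,1\}^k$ is read block by block, in a polynomial basis, as symbols $U_1,\ldots,U_m\in GF(k)$, with the last block padded by zeros. Binary strings are added modulo $2$.

Fix any systematic $(m+c,m)$ linear MDS code over $GF(k)$, that is, one of minimum distance $c+1$. Its $c$ parities are
\[
H(\mathbf{u})=\textstyle\sum_{b=1}^{m}U_b\mathbf{H}_b\in GF(k)^c
\]
for given vectors $\mathbf{H}_b$. The map $H$ is additive. By the minimum distance,
\begin{equation}
\label{e:mds}
\begin{gathered}
\text{distinct strings with the same value of $H$}\\
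\text{differ in at least $c+1$ blocks.}
\end{gathered}
\end{equation}
The GC codeword $\mathbf{x}$, of length $n$, consists of $\mathbf{u}$ followed by the $c\ell$ bits of $H(\mathbf{u})$, each written $\delta+1$ times in a row.

\section{Main Result}
The message $\mathbf{u}$ is uniform on $\{0,1\}^k$. Let $F$ be the event that the GC decoder, recalled in Section~\ref{sec:dec}, declares a failure.

\begin{theorem}
\label{thm:1}
Suppose that any fixed set of at most $\delta$ positions is deleted from $\mathbf{x}$. The GC decoder either outputs $\mathbf{u}$ or declares a failure, and the following hold.
\begin{enumerate}
\item The redundancy is $n-k=c(\delta+1)\log k$ bits.
\item Encoding takes $\mathcal{O}(k\log k)$ bit operations, and decoding takes $\mathcal{O}(k^{\delta+1}/\log^{\delta-1}k)$.
\item The probability of failure satisfies
\begin{equation}
\label{e:main}
\Pr(F)\leq 2^{\delta}k^{\delta-c}+\big(4(c+1)\log k\big)^{\delta}k^{2\delta-c-1}.
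\end{equation}
In particular, $\Pr(F)=\mathcal{O}(k^{2\delta-c}/\log^{\delta}k)$.
\end{enumerate}
\end{theorem}

By averaging, \eqref{e:main} holds for random positions that are independent of the message, and so for uniformly random positions. The decoding time is within the bound $\mathcal{O}(k^{\delta+2}/\log^{\delta}k)$ stated in \cite{GC}. Thus Theorem~\ref{thm:1} contains both \cite[Theorem~1]{GC} and its stronger form \cite[Theorem~1]{GCJ}.

\section{Examples}
Two examples show the two reasons why a wrong guess rarely causes a failure. In both, $k=16$, $\ell=4$, $c=2$, and $u_{14}$ is deleted. We insert a fair coin $\beta$ at a wrong position, call the resulting string $\mathbf{v}$, and put $\mathbf{e}=\mathbf{u}+\mathbf{v}$. Then $\mathbf{v}$ has the correct parities exactly when $H(\mathbf{e})=0$.

\begin{example}[Insertion far from the deletion]
Insert $\beta$ at position $4$. Then $e_4=u_4+\beta$, $e_p=u_p+u_{p-1}$ for $5\leq p\leq 14$, and the other bits are zero. Writing $*$ for independent fair bits,
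\[
\mathbf{e}=000{*}\quad {*}{*}{*}{*}\quad {*}{*}{*}{*}\quad {*}{*}00 .
\]
Once blocks $1$ and $4$ are fixed, \eqref{e:mds} allows at most one value of blocks $2$ and $3$ with $H(\mathbf{e})=0$. So $\mathbf{v}$ has the correct parities with probability at most $16^{-2}$.
\end{example}

\begin{example}[Insertion close to the deletion]
Insert $\beta$ at position $12$. Now
\[
\mathbf{e}=0000\quad 0000\quad 000{*}\quad {*}{*}00 .
\]
Only two blocks are touched, so by \eqref{e:mds}, $H(\mathbf{e})=0$ forces $\mathbf{e}=0$. The parities are correct with probability $1/8$, but only when $\mathbf{v}=\mathbf{u}$, which does no harm.
\end{example}

\section{General Decoding of GC Codes}
\label{sec:dec}
We recall the decoder of \cite{GC}, making explicit its reduction to exactly $\delta$ deletions in the message.

\noindent 1) \emph{Reading the parities.} For $p\leq n-\delta$, the $p$th received bit is one of $x_p,\ldots,x_{p+\delta}$. Hence the received bits at positions $k+1+r(\delta+1)$, $0\leq r<c\ell$, spell out $H(\mathbf{u})$. For the same reason, the first $k-\delta$ received bits form a string $\mathbf{y}$ obtained from $\mathbf{u}$ by removing a set $I$ of exactly $\delta$ positions. This set depends only on the deletion positions.

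\noindent 2) \emph{Guessing.} A \emph{case} assigns $\delta$ deletions to the $m$ blocks, and so cuts $\mathbf{y}$ into $m$ sub-blocks of the corresponding lengths. There are at most $m^{\delta}$ cases.

\noindent 3) \emph{Checking.} In each case, the blocks that were assigned a deletion are erased, and the others are copied from $\mathbf{y}$. The erased symbols are found by solving the first $\delta$ parity equations. There is at most one solution, since two would give MDS codewords at distance at most $\delta+(c-\delta)=c$. The case is dropped if there is no solution with zero padding.

\begin{definition}[\cite{GC}]
A case is \emph{possible} if its decoded string also satisfies the other $c-\delta$ parity equations, and each decoded block contains its sub-block as a subsequence.
\end{definition}

\noindent 4) \emph{Deciding.} If all possible cases give the same string, the decoder outputs it. If not, it declares a failure.

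The strings given by the possible cases are exactly those in
\[
L=\{\mathbf{v}\in\{0,1\}^k:\ \mathbf{y}\preceq\mathbf{v},\ H(\mathbf{v})=H(\mathbf{u})\},
\]
where $\preceq$ means ``is a subsequence of''. They lie in $L$ by definition. Conversely, for $\mathbf{v}\in L$, choose $\delta$ deletions that turn $\mathbf{v}$ into $\mathbf{y}$. The case that records their blocks decodes to $\mathbf{v}$ and is possible. Since $\mathbf{u}\in L$, the decoder never outputs a wrong string, and
\begin{equation}
\label{e:F}
F \text{ occurs if and only if } L\neq\{\mathbf{u}\}.
\end{equation}
(If more than $k-\delta$ message bits survive, using them as well can only shrink $L$.)

\section{Proof of Theorem~\ref{thm:1}}
Part 1 is the length of the repeated parities. For part 2, evaluating $H$ takes $cm$ field multiplications and additions, each of cost $\mathcal{O}(\ell^2)$, so encoding costs $\mathcal{O}(k\log k)$. Each decoding case needs a constant number of evaluations of $H$, a linear system of constant size, and linear scans for the subsequence tests and for comparison with the first string accepted. Decoding therefore costs $\mathcal{O}(m^{\delta}k\log k)=\mathcal{O}(k^{\delta+1}/\log^{\delta-1}k)$.

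For part 3, write $I=\{i_1<\cdots<i_\delta\}$. For each set $J=\{j_1<\cdots<j_\delta\}\subseteq\{1,\ldots,k\}$, let $\mathbf{v}_J$ be the $k$-bit string that has new independent fair coins at the positions in $J$, and the bits of $\mathbf{y}$, in order, elsewhere. Put
\[
\mathbf{e}_J=\mathbf{u}+\mathbf{v}_J,\qquad
\pi_J=\Pr\big(\mathbf{e}_J\neq 0,\ H(\mathbf{e}_J)=0\big).
\]
If decoding fails for a given $\mathbf{u}$, then by \eqref{e:F} there is a string $\mathbf{v}\neq\mathbf{u}$ in $L$. Removing some set $J$ from $\mathbf{v}$ leaves $\mathbf{y}$, and the coins give $\mathbf{v}_J=\mathbf{v}$ with probability $2^{-\delta}$. Averaging over $\mathbf{u}$,
\begin{equation}
\label{e:union}
\Pr(F)\leq 2^{\delta}\sum_J \pi_J .
\end{equation}
Let $T_J$ be the set of positions that lie between $i_r$ and $j_r$ for some $r$, endpoints included.

\begin{claim}
\label{claim:1}
The bits of $\mathbf{e}_J$ are independent and fair on $T_J$, and zero elsewhere.
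\end{claim}
\begin{proof}
List the positions outside $I$ as $a_1<\cdots<a_{k-\delta}$, and those outside $J$ as $b_1<\cdots<b_{k-\delta}$. Bit $b_s$ of $\mathbf{e}_J$ is $u_{a_s}+u_{b_s}$. If $a_s=b_s$, this sum is zero. Otherwise it contains $u_{\max(a_s,b_s)}$, which occurs in no sum with smaller $s$, so it is fair and independent of those sums. Each bit of $\mathbf{e}_J$ in $J$ contains a coin of its own, so it is fair and independent of all other bits.

Finally, a position $p$ equals $a_s=b_s$ for some $s$ exactly when $p\notin I\cup J$ and the sets $I$ and $J$ have equally many elements below $p$. This means that, for every $r$, the points $i_r$ and $j_r$ lie strictly on the same side of $p$. That is, $p\notin T_J$.
\end{proof}

Call a block \emph{inner} if it lies strictly between $i_r$ and $j_r$ for some $r$. An inner block is contained in $T_J$, and it has $\ell$ bits because it is not the last block. For $0\leq f\leq c$,
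\begin{equation}
\label{e:inner}
\pi_J\leq k^{-f}\quad\text{if there are at least $f$ inner blocks.}
\end{equation}
Indeed, fix the bits of $\mathbf{e}_J$ outside $f$ inner blocks. The $k^f$ completions are equally likely by Claim~\ref{claim:1}, and by \eqref{e:mds} at most one of them has $H(\mathbf{e}_J)=0$. We now split the sets $J$ into two kinds.

\emph{Far sets: $|i_r-j_r|\geq(c+1)\ell$ for some $r$.} There are at most $k^{\delta}$ of these. Each has at least $c$ inner blocks, so $\pi_J\leq k^{-c}$.

\emph{Near sets: all others.} There are at most $(2(c+1)\ell)^{\delta}$ of these. If $\pi_J>0$, then $T_J$ meets at least $c+1$ blocks, by \eqref{e:mds}. A block that meets $T_J$ is inner unless it contains one of the at most $2\delta$ points of $I\cup J$. So at least $c+1-2\delta$ blocks are inner, and $\pi_J\leq k^{2\delta-c-1}$ by \eqref{e:inner}. (If $c+1<2\delta$, this bound is trivial.)

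Substituting both estimates into \eqref{e:union} gives \eqref{e:main}. Since $\delta\leq 2\delta-1$, we have $\Pr(F)=\mathcal{O}(k^{2\delta-c-1}\log^{\delta}k)$. This is $\mathcal{O}(k^{2\delta-c}/\log^{\delta}k)$, because $\log^{2\delta}k=o(k)$. \hfill$\blacksquare$

\begin{remark}[Comparison with the original argument]
\label{rem:gap}
The condition $\mathbf{e}_J\neq0$ is essential for near sets. The argument in \cite[Section~VI]{GC} drops the corresponding condition. For $\delta=1$, it then bounds by $2k^{1-c}$ the probability that a wrong case satisfies all the parities. That step treats the set of strings with the transmitted parities as fixed, although it conditions on the first parity only. The estimate does not hold as written. If $u_\ell$ is deleted and $u_\ell=u_{\ell+1}$, then the wrong guess ``block $2$'' decodes to $\mathbf{u}$ itself. This has probability $1/2$ for that deletion position, and $1/(2\ell)$ for a uniformly random deletion in block $1$. Theorem~\ref{thm:1} shows that the conclusion of \cite{GC} is nevertheless correct.
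\end{remark}

\section{Tightness of the Bound}
This section is not needed for Theorem~\ref{thm:1}. It shows that no bound valid for all MDS codes and all deletion positions can have a smaller exponent of $k$. A particular code, or uniformly random positions, may do better.

\begin{claim}
Let $c\geq 2\delta-1$ and $m>c+1$. There are an MDS code and $\delta$ deletion positions for which $\Pr(F)\geq 4^{-\delta}k^{2\delta-c-1}$.
\end{claim}
\begin{proof}
Split the first $c+1$ blocks into $\delta$ groups of at least two consecutive blocks each. In group $r$, let $i_r$ be the last position of the first block, and $j_r$ the first position of the last block. Delete the positions $i_r$. Then $|T_J|=2\delta+(c+1-2\delta)\ell$, and the indicator string $\mathbf{z}$ of $T_J$ has exactly $c+1$ nonzero symbols $Z_1,\ldots,Z_{c+1}$.

Start from any MDS code as in Section~\ref{sec:not}. The vectors $\mathbf{H}_1,\ldots,\mathbf{H}_{c+1}\in GF(k)^c$ satisfy a nontrivial relation $\sum_b\lambda_b\mathbf{H}_b=0$, and the minimum distance forces every $\lambda_b\neq0$. Replace $\mathbf{H}_b$ by $(\lambda_b/Z_b)\mathbf{H}_b$ for $b\leq c+1$. This only rescales coordinates, so the code is still MDS, and now $H(\mathbf{z})=0$. By Claim~\ref{claim:1}, $\mathbf{e}_J=\mathbf{z}$ with probability $2^{-|T_J|}=4^{-\delta}k^{2\delta-c-1}$. In that event $\mathbf{v}_J\in L\setminus\{\mathbf{u}\}$, so decoding fails by \eqref{e:F}.
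\end{proof}

\end{document}
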